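\documentclass[preprintnumbers,amsmath,amssymb,nofootinbib,12pt]{revtex4}
\usepackage{amsmath,latexsym}
\begin{document}

\title{\large ON GENERATING REGULAR ROTATING BLACK HOLES THAT OBEY THE ENERGY CONDITIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textbf{ABSTRACT:} We extend the generation of static black holes from
the transverse pressure to an algorithm for smooth, geodesically
complete rotating black holes without closed timelike curves. Every
subextremal Kerr-Newman black hole with nonzero charge is shown to
admit such an interior with the dominant energy condition satisfied
everywhere. Every subextremal Kerr black hole admits one with the weak
energy condition satisfied everywhere. The geometry on and outside the
event horizon is unchanged, and the inner horizon can be given zero
surface gravity.
\end{abstract}
\maketitle
\newpage

\section{Introduction}

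The exterior of a stationary black hole in Einstein-Maxwell theory is
described by the Kerr-Newman metric, which is fixed by a mass $M$, a
spin parameter $a$ and a charge $Q$. Its analytic continuation to the
interior contains a ring singularity and closed timelike curves
\cite{boyer,carter}. Positivity of energy does not by itself force a
singularity, since Penrose's theorem also assumes a noncompact Cauchy
surface \cite{he}. Indeed, static black holes with a regular centre can
obey the weak energy condition (WEC) \cite{bardeen,dymn,wang}, even
with an exactly Schwarzschild exterior \cite{mars}. Some static models
also obey the dominant energy condition (DEC) \cite{maeda}.

For rotating black holes the results have been negative. Most models
use the G\"urses-G\"ursey metric \cite{gg}, in which the Kerr mass
becomes a function of the radius. Bambi and Modesto \cite{bambi} and
Neves and Saa \cite{neves} found that rotation spoils the WEC in such
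models, and Torres and Fayos \cite{torres,review} showed that this is a
general property of the class. Maeda \cite{maeda} identified a model
obeying the DEC on and outside the event horizon, but it violates the
energy conditions inside and retains a conical singularity. The recent
interiors with an exactly Kerr exterior studied in \cite{lobo} belong
to the same class. One may leave the class by means of a conformal
factor \cite{azreg,bmr}. In this way Franzin et al \cite{franzin}
obtained a regular rotating black hole whose inner horizon has zero
surface gravity, following the static proposal of \cite{carballo}.
Their stress tensor, however, has regions of Hawking-Ellis type IV,
where even the null energy condition fails. We know of no smooth,
complete, asymptotically flat rotating black hole that has been shown
to obey the null energy condition everywhere.

In this article, we construct such black holes for all subextremal
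spins, and obtain the WEC or the DEC as well. We start from the
algorithm of Rahaman, Jamil, Ghosh and Chakraborty \cite{rahaman},
which recovers known static solutions from the transverse pressure and
does not address rotation or regularity. We add two radial functions to
it. The first is a conformal factor which makes the interior contract
near its would-be inner horizon. The energy density then becomes so
large that the second function can remove the rotation without
violating the DEC. What is left is spherically symmetric and can be
closed by a de Sitter core. Two of these ideas have precedents. Collapse
of a conformal factor near the inner horizon, and the homogeneous
geometry that results, occur in the work of Hamilton and collaborators
on mass inflation \cite{hamilton,mcmaken}, where they lead to a
singularity. A spin that varies with the radius was used by Casadio,
Giusti and Ovalle \cite{casadio} to obtain integrable singularities.

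\section{Basic equations and the Algorithm}

As in \cite{rahaman}, the total stress tensor is defined by
$G_{\mu\nu}=8\pi T_{\mu\nu}$. The WEC means $T(k,k)\ge0$ for all causal
$k$. The DEC means $T(k,l)\ge0$ for all future directed causal $k,l$.
Smooth means $C^\infty$, and a prime denotes the derivative of a
function of one variable.

For the static line element
\begin{equation}
ds^2=-e^{\nu}dt^2+e^{-\nu}dr^2+r^2d\Omega^2,\qquad
e^\nu=1-\frac{2m(r)}{r},\label{static}
\end{equation}
the transverse pressure is $8\pi p_t=-m''/r$. Hence \cite{rahaman}
\begin{equation}
e^\nu=E-\frac Dr+\int\left[\frac1{r^2}\int2r^2(8\pi p_t)\,dr\right]dr,
\label{gen}
\end{equation}
with constants $E$ and $D$. We replace (\ref{static}) by
\begin{equation}
ds^2=W^2\left[\Sigma\Big(\frac{dr^2}{\Delta}+d\theta^2\Big)
-\frac{\Delta}{\Sigma}(dt-\chi a\sin^2\theta\,d\phi)^2
+\frac{\sin^2\theta}{\Sigma}(X\,d\phi-a\,dt)^2\right].\label{metric}
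\end{equation}
Here $\Delta$, $W>0$ and $\chi\in[0,1]$ are functions of $r$, and
\begin{equation}
X_0=r_0^2+a^2,\qquad X=X_0+\chi(r^2-r_0^2),\qquad
\Sigma=X-\chi a^2\sin^2\theta,
\end{equation}
where the constant $r_0>0$ will be fixed below. With
$\Gamma=W^2\Sigma$, the inverse metric is
\begin{equation}
\Gamma g^{-1}=\Delta\,\partial_r^2
-\frac{(X\partial_t+a\partial_\phi)^2}{\Delta}
+\Big(\partial_\theta^2+\frac{\partial_\phi^2}{\sin^2\theta}\Big)
+2\chi a\,\partial_t\partial_\phi
+\chi^2a^2\sin^2\theta\,\partial_t^2.\label{inverse}
\end{equation}
The third term is the inverse metric of the unit sphere, and the right
side has determinant $-\Sigma^2/\sin^2\theta$. The metric is therefore
smooth and nondegenerate on the axis.

Given $p_t$, $E$, $D$ and $a$, we call the metric with
\begin{equation}
W=\chi=1,\qquad \Delta=r^2e^\nu+a^2=r^2-2rm+a^2\label{seed}
\end{equation}
the \emph{seed}. It is the G\"urses-G\"ursey metric, and it reduces to
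(\ref{static}) for $a=0$. Its stress tensor is diagonal in the
orthonormal frame displayed in (\ref{metric}), with density $\rho$,
radial pressure $-\rho$ and two equal pressures $p_\perp$. In terms of
$q=2r^2m'$ one has \cite{gg,lobo}
\begin{equation}
8\pi\rho=\frac{q}{\Sigma^2},\qquad
8\pi(\rho-p_\perp)=\frac{q'}{2r\Sigma},\qquad
\Sigma=r^2+a^2\cos^2\theta.\label{stress}
\end{equation}
Thus, at a given $r>0$, the energy conditions hold for all $\theta$
exactly when
\begin{eqnarray}
\text{WEC:}&\quad& q\ge0,\qquad (r^2+a^2)q'\le4rq,\label{wec}\\
\text{DEC:}&\quad& 0\le(r^2+a^2)q'\le4rq.\label{dec}
\end{eqnarray}
The known obstruction is visible here. By (\ref{wec}),
$q/(r^2+a^2)^2$ cannot decrease inwards. If $a\ne0$ and the seed is not
vacuum, $\rho$ must then diverge at the ring. This is why $W$ and
$\chi$ are needed.

We call a seed \emph{admissible} on $r\ge r_1>0$ if it is smooth and
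obeys the WEC there, $m$ has a finite limit at infinity, and $\Delta$
has there a single zero $r_+>r_1$, which is simple. Nothing is assumed
for $r<r_1$.

\medskip
\noindent\textbf{Theorem.} {\it Let a seed be admissible on $r\ge r_1$,
let $r_1<r_2<r_+$, and let $N$ be an odd positive integer. Then
$\Delta$, $W$ and $\chi$ can be chosen so that (\ref{metric}) extends
to a smooth spacetime with the following properties.

(i) It coincides with the seed for $r\ge r_2$.

(ii) The WEC holds everywhere, and the DEC holds for $r\le r_1$. If the
seed obeys the DEC on $r\ge r_1$ and $q(r_2)>0$, the DEC holds
everywhere.

(iii) Besides $r_+$, the function $\Delta$ has exactly one zero $r_-$,
and this zero has order $N$. It encloses a static spherical core, which
is exactly de Sitter near its centre.

(iv) All timelike, null and spacelike geodesics are complete, and there
are no closed timelike curves.}
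\medskip

The next four subsections construct the metric from the outside inwards
and prove (i)--(iii). The fifth proves (iv). We fix a smooth
nonincreasing function $\eta$ with $\eta(s)=1$ for $s\le1$ and
$\eta(s)=0$ for $s\ge2$.

\subsection{Continuation of the seed}

In this step $W=\chi=1$. We change $q$ for $r<r_2$ and recover $m$ from
$m'=q/2r^2$ and its value at $r_2$. Increasing $r_1$ only strengthens
the theorem, so the layer $[r_1,r_2]$ may be taken as thin as we wish.

First we make $q$ a positive constant for $r\le r_1$. Suppose that the
seed obeys the DEC and $q(r_2)>0$, and take the layer so thin that
$q>0$ on it. Multiply $q'$ by a cutoff which falls from $1$ to $0$
inwards across the layer, and integrate from $r_2$. The new $q$ lies
between the old $q$ and $q(r_2)$, and the new $q'$ lies between $0$ and
the old $q'$. Hence (\ref{dec}) is preserved.

Otherwise, add to $q$ a smooth nonincreasing function with values in
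$[0,r_2^2]$ which vanishes for $r\ge r_2$. This preserves (\ref{wec}).
Choose it so steep at the midpoint of the layer that $q'<0$, and hence
$q>0$, on a short interval there. On this interval cut off $q'$ as
before. Since $q'\le0<q$ from there inwards, (\ref{wec}) still holds.

In both cases $q$ is bounded independently of the width of the layer.
Since $\Delta(r_2)<0$, we have $\Delta<0$ throughout a sufficiently
thin layer. For $r\le r_1$ we now have $q=q_0>0$ and
\begin{equation}
\Delta=r^2-2M_0r+a^2+q_0
\end{equation}
for some constant $M_0$. This quadratic is positive at $0$ and negative
at $r_1$. It has exactly one zero between them, which is simple.

Finally, subtract $\delta\exp[-r_1/(r_1-r)]$ from $q$ for $r<r_1$. For
small $\delta>0$ the simple zero persists at a nearby point, which we
take as $r_0$, and $\Delta<0$ on $(r_0,r_+)$. Both inequalities in
(\ref{dec}) are now strict on $[r_0,r_1)$, so that
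\begin{equation}
\rho>|p_\perp|\qquad\text{for } r_0\le r<r_1.\label{strict}
\end{equation}

\subsection{The conformal factor}

Let $g$ be the metric just obtained, and put $x=r-r_0>0$. For constants
$\epsilon>0$ and $0<x_1<(r_1-r_0)/2$, define $W$ by
\begin{equation}
\frac{W'}{W}=y=\frac hx,\qquad h=\epsilon\,\eta(x/x_1),\qquad
W=1\ \text{ for } x\ge2x_1.
\end{equation}
Thus $W\le1$, and $W\propto x^\epsilon$ for $x\le x_1$. We show that
$W^2g$ obeys the DEC on $0<x\le2x_1$ if first $x_1$ and then $\epsilon$
are chosen small.

With $u=1/W$, the Einstein tensor of $W^2g$ is $G+S$, where $G$ is that
of $g$ and
\begin{equation}
S=2u^{-1}(\nabla\nabla u-g\,\Box u)+3u^{-2}(\nabla u)^2g.\label{S}
\end{equation}
Put $f=-\Delta/\Sigma>0$. An orthonormal coframe for $g$, with $e^0$
timelike, is
\begin{equation}
e^0=-\frac{dr}{\sqrt f},\quad e^1=\sqrt f\,(dt-a\sin^2\theta\,d\phi),
\quad e^2=\sqrt\Sigma\,d\theta,\quad
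e^3=\frac{\sin\theta}{\sqrt\Sigma}(X\,d\phi-a\,dt).
\end{equation}
Since $\nabla r=-f\partial_r$, we have
$\nabla\nabla r=\frac12\mathcal L_{\nabla r}g
=-\frac f2\partial_rg+f^{-1}df\,dr$. Also
$\partial_re^3=(r/\Sigma)e^3+2ar\sin\theta\,\Sigma^{-3/2}f^{-1/2}e^1$.
The nonzero frame components of the Hessian are therefore
\begin{gather}
r_{;00}=-r_{;11}=\frac{f_r}2,\qquad r_{;22}=r_{;33}=-\frac{fr}\Sigma,
\nonumber\\
r_{;02}=-\frac{\sqrt f\,a^2\sin\theta\cos\theta}{\Sigma^{3/2}},\qquad
r_{;13}=-\frac{\sqrt f\,ar\sin\theta}{\Sigma^{3/2}},
\end{gather}
where $f_r=\partial_rf$. Inserting
$u^{-1}\nabla\nabla u=(y^2-y')dr^2-y\nabla\nabla r$ in (\ref{S}), one
finds
\begin{eqnarray}
S_{00}&=&yf_r+4yfr/\Sigma+3fy^2,\nonumber\\
S_{11}&=&2f(y^2-y')-S_{00},\nonumber\\
S_{22}=S_{33}&=&2f(y^2-y')-2yf_r-2yfr/\Sigma-3fy^2,\\
S_{02}&=&-2y\,r_{;02},\qquad S_{13}=-2y\,r_{;13}.\nonumber
\end{eqnarray}
The function $f/x$ is smooth and positive up to $x=0$, because $r_0$ is
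a simple zero. Put $Y=fy/x\ge0$ and $Z=-fh'/x\ge0$. Then
$f(y^2-y')=(1+h)Y+Z$, and
\begin{align}
S_{00}&=Y[1+3h+O(x)], & S_{11}&=Y[1-h+O(x)]+2Z,\nonumber\\
S_{22}=S_{33}&=Y[-h+O(x)]+2Z, & S_{02},\,S_{13}&=Y\,O(\sqrt x).
\label{Sest}
\end{align}
The implied constants do not depend on $\theta$, $x_1$ or $\epsilon$.

It suffices to test the DEC on $k=e_0+v$ and $l=e_0+w$, where $v,w$ are
spatial and $|v|,|w|\le1$. Let $v_\perp,w_\perp$ be their projections
on the $(e_2,e_3)$ plane, and define $\zeta\in[0,1]$ by
$2\zeta^2=|v_\perp|^2+|w_\perp|^2$. Then
\begin{equation}
|v_1w_1|\le1-\zeta^2,\qquad |v_\perp\cdot w_\perp|\le\zeta^2.\label{vw}
\end{equation}
Dropping the nonnegative term $Yh(3-v\cdot w)$, Eq. (\ref{Sest}) gives
\begin{equation}
S(k,l)\ge Y\left[1+v_1w_1-C(x+\zeta\sqrt x)\right]+2Z\,v\cdot w,
\label{Skl}
\end{equation}
with $C$ independent of $x_1$ and $\epsilon$. Fix $x_1$ so that
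$C(x+\sqrt x)\le1$ for $x\le2x_1$.

If $v_1w_1\ge1/2$, then $v\cdot w\ge0$ by (\ref{vw}), so $S(k,l)\ge0$.
Also $G(k,l)\ge0$ by (\ref{strict}).

If $v_1w_1<1/2$, we use $1+v_1w_1\ge\zeta^2$. Completing the square,
the bracket in (\ref{Skl}) is at least $-(C+C^2/4)x$. Both $xY=hf/x$
and $Z$ are bounded by a constant times $\epsilon$. Hence
$S(k,l)\ge-C_1\epsilon$, with $C_1$ independent of $\epsilon$. On the
other hand, (\ref{vw}) gives
\begin{equation}
G(k,l)=8\pi\left[\rho(1-v_1w_1)+p_\perp v_\perp\cdot w_\perp\right]
\ge4\pi(\rho-|p_\perp|).
\end{equation}
By (\ref{strict}), the right side has a positive minimum on
$0\le x\le2x_1$. We fix $\epsilon$ so that $C_1\epsilon$ is smaller
than this minimum. Then $(G+S)(k,l)\ge0$ in both cases. Since $g$ and
$W^2g$ have the same causal vectors, this is the DEC for $W^2g$.

\subsection{Removal of the rotation}

We shall need the field equations for the homogeneous metric
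\begin{equation}
ds^2=b(\sigma)^2(-d\sigma^2+d\bar t^{\,2})+R^2d\Omega^2,\qquad
R\propto e^{-2\epsilon\sigma}.\label{ks}
\end{equation}
Put $\alpha=d\ln b/d\ln R$ and $H=2\epsilon/b$, and let a dot denote
$b^{-1}d/d\sigma$. Then $\dot R=-HR$, $\dot b=-\alpha Hb$ and
$\dot H=\alpha H^2$. The stress tensor is diagonal, with
\begin{eqnarray}
8\pi\rho&=&\frac{2\dot b\dot R}{bR}+\frac{\dot R^2+1}{R^2}
=(2\alpha+1)H^2+\frac1{R^2},\nonumber\\
8\pi p_\parallel&=&-\frac{2\ddot R}{R}-\frac{\dot R^2+1}{R^2}
=(2\alpha-3)H^2-\frac1{R^2},\label{kseq}\\
8\pi p_\perp&=&-\frac{\ddot b}b-\frac{\ddot R}R-\frac{\dot b\dot R}{bR}
=-\Big(1+\frac{d\alpha}{d\ln R}\Big)H^2.\nonumber
\end{eqnarray}
If the sphere is replaced by a flat plane, the terms $1/R^2$ are
absent.

For $x\le x_1$, write $x=x_1e^{-2\sigma}$ and write the present
$\Delta$ as $-x\,\omega(x)$. The function $\omega$ is smooth and
positive on $[0,x_1]$. We keep $W$ and now set
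\begin{equation}
\chi=\eta(\sigma/L),\qquad
\Delta=-x\left[\chi\,\omega(x)+(1-\chi)\,\omega(0)\right].
\end{equation}
Nothing changes for $\sigma\le L$. We claim that, for large $L$, the
DEC holds on all of $\sigma\ge L$.

Use the corotating angle $\varphi=\phi-at/X_0$. The vector
$X\partial_t+a\partial_\phi$ becomes
$X\partial_t-(a/X_0)(X-X_0)\partial_\varphi$, and
$X-X_0=\chi x(r+r_0)$ is divisible by $x$. Since
$\partial_r=-\partial_\sigma/2x$, Eq. (\ref{inverse}) takes the form
\begin{equation}
W^2g^{-1}=x^{-1}\left(-A\,\partial_\sigma^2+B\,\partial_t^2\right)
+2J\,\partial_t\partial_\varphi+\gamma.\label{near}
\end{equation}
Here $\gamma$ is a symmetric contravariant tensor on the sphere. The
quantities $A,B,J,\gamma$ are smooth functions of
$(x,\chi,\xi)\in[0,x_1]\times[0,1]\times S^2$, and these functions do
not depend on $L$. At $x=0$,
\begin{equation}
A=\frac{\omega(0)}{4\Sigma},\qquad B=\frac{X_0^2}{\omega(0)\Sigma},
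\qquad \gamma=\frac1\Sigma\Big(\partial_\theta^2
+\frac{\Sigma^2}{X_0^2\sin^2\theta}\,\partial_\varphi^2\Big).
\end{equation}
So $A,B>0$ and $\gamma$ is positive definite there, including at the
poles, where $\Sigma=X_0$.

Suppose the claim is false. Then there are $L_j\to\infty$ and points
$(\sigma_j,\xi_j)$ with $\sigma_j\ge L_j$ at which the DEC fails.
Passing to a subsequence, $\xi_j\to\xi_*$ and
$\eta(\sigma_j/L_j)\to\chi_*$. Put $\delta_j^2=x_1e^{-2\sigma_j}\to0$.
In a smooth chart of the sphere around $\xi_*$, introduce coordinates
$s,z$ by
\begin{equation}
\sigma=\sigma_j+s,\qquad \xi=\xi_j+\delta_jz,
\end{equation}
and divide the $j$th metric by the constant
$\delta_j^2W^2|_{\sigma_j}$. By (\ref{near}), the resulting metric
$g_j$ has the inverse
\begin{equation}
g_j^{-1}=e^{4\epsilon s}\left[e^{2s}(-A\,\partial_s^2+B\,\partial_t^2)
+2\delta_jJ\,(\partial_\varphi)^i\,\partial_t\partial_{z^i}
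+\gamma^{ik}\partial_{z^i}\partial_{z^k}\right].
\end{equation}
The coefficients are evaluated at
$\big(\delta_j^2e^{-2s},\ \eta((\sigma_j+s)/L_j),\ \xi_j+\delta_jz\big)$.
On bounded sets of $(s,z)$, these arguments converge in $C^2$ to the
constants $(0,\chi_*,\xi_*)$. Hence $g_j$ converges in $C^2$. Up to a
constant factor and linear changes of $t$ and $z$, the limit is
\begin{equation}
e^{-4\epsilon s}\left[e^{-2s}(-ds^2+dt^2)+dz_1^2+dz_2^2\right].
\end{equation}
This is the planar form of (\ref{ks}), with $\alpha$ equal to the
constant $\alpha_0=1+1/(2\epsilon)$. By (\ref{kseq}) it has $\rho>0$
and
\begin{equation}
\rho:p_\parallel:p_\perp=(1+3\epsilon):(1-\epsilon):(-\epsilon).
\end{equation}
The density strictly exceeds the modulus of each pressure, so
$G(k,l)>0$ for all nonzero future causal $k,l$. Causal directions at a
point form a compact set, so this property survives $C^2$ small changes
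of the metric. It therefore holds for $g_j$ at $s=z=0$ when $j$ is
large. A constant rescaling does not affect the DEC, and we have a
contradiction. This proves the claim, and we fix such an $L$.

For $\sigma\ge2L$ we have $\chi=0$, and the metric is exactly
(\ref{ks}) with $d\Omega^2=d\theta^2+\sin^2\theta\,d\varphi^2$ and
\begin{equation}
R^2=X_0W^2,\qquad b^2=\frac{4X_0W^2x}{\omega(0)},\qquad
\bar t=\frac{\omega(0)\,t}{2X_0},\qquad\alpha=\alpha_0.
\end{equation}

\subsection{The de Sitter core}

Beyond $\sigma=3L$ we change $b$ in (\ref{ks}). As $R$ decreases, let
$\alpha$ fall smoothly from $\alpha_0$ to $1/2$ over a finite interval
of $\ln R$, with $0\le d\alpha/d\ln R\le1$. Eqs. (\ref{kseq}) give
\begin{equation}
8\pi(\rho+p_\parallel)=(4\alpha-2)H^2\ge0,\qquad \rho-p_\parallel>0,
\qquad 8\pi|p_\perp|\le2H^2\le8\pi\rho,
\end{equation}
so the DEC holds. Once $\alpha=1/2$, say for $R\le R_1$, we have
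$b^2=4\epsilon^2R/c$ with a constant $c>0$. After a constant rescaling
of $\bar t$, the metric is (\ref{static}) with radius $R$ and
$e^\nu=-cR$. We have thus returned to the class generated by
(\ref{gen}), with $8\pi p_t=-c/R$.

For $e^\nu=F(R)/R$ one has $8\pi\rho=(1-F')/R^2$ and
$8\pi p_t=F''/2R$. The DEC is therefore
\begin{equation}
|RF''|\le2(1-F').\label{Fdec}
\end{equation}
Define
\begin{equation}
\vartheta(s)=\exp\Big(-2\int_s^\infty\frac{\eta(z)}{z}\,dz\Big),\qquad
\Phi(s)=\int_0^s[1-\vartheta(z)]\,dz.
\end{equation}
Then $\vartheta=\vartheta(1)s^2$ for $s\le1$ and $\vartheta=1$ for
$s\ge2$. The function $\Phi$ is positive for $s>0$ and equals a
constant $I$ for $s\ge2$. Choose a smooth $\Psi$ with $\Psi=1$ for
$s\le1$ and $\Psi=-s^2$ for $s\ge3$, whose only zero is at $s=2$ and
has order $N$. This is possible because $N$ is odd. We take
\begin{equation}
F(R)=\ell\,\Phi(R/\ell)\,\Psi(R/R_c),\qquad \ell=cR_c^2/I,\label{core}
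\end{equation}
with $R_c$ so small that $3R_c<R_1$ and $2\ell<R_c$.

For $R\ge3R_c$ this is the previous function $F=-cR^2$. On
$[R_c,3R_c]$ it equals $cR_c^2\Psi(R/R_c)$. There $F'$ and $RF''$ are
$O(cR_c)$, so (\ref{Fdec}) holds for small $R_c$. For $R\le R_c$ we
have $1-F'=\vartheta$ and $RF''=-2\eta\vartheta$, both evaluated at
$R/\ell$, and (\ref{Fdec}) holds again. For $R\le\ell$,
\begin{equation}
e^\nu=1-\frac{\vartheta(1)}{3\ell^2}R^2,
\end{equation}
which is de Sitter space with a smooth centre at $R=0$. The only zero
of $e^\nu$ is at $R=2R_c$, and it has order $N$.

The whole spherical part has the form
$-f_1dt^2+dR^2/f_2+R^2d\Omega^2$, with $f_1/f_2$ smooth and positive.
It is brought to the form (\ref{metric}), with $\chi=0$, by
\begin{equation}
W^2=R^2/X_0,\qquad \Delta=X_0f_1/W^2,\qquad dr=W^{-2}\sqrt{f_1/f_2}\,dR.
\end{equation}
This continues the earlier coordinate $r$, and places the centre at
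$r=-\infty$. Statements (i)--(iii) now follow. On the horizons, which
we attach next, the energy conditions hold by continuity.

\subsection{Geodesic completeness}

The zeros of $\Delta$ separate three kinds of blocks: I ($r>r_+$), II
($r_-<r<r_+$) and III ($r<r_-$, with the centre included). At any zero
$r_h$ one can use the coordinates
\begin{equation}
dv_\pm=dt\pm X\,dr/\Delta,\qquad d\phi_\pm=d\phi\pm a\,dr/\Delta.
\label{ef}
\end{equation}
They turn the first two terms of (\ref{inverse}) into the smooth
expression
$\Delta\partial_r^2\pm2\partial_r(X\partial_{v_\pm}+a\partial_{\phi_\pm})$,
and leave the determinant unchanged.

At a simple zero one can also use the Kruskal coordinates
\begin{equation}
|V|=e^{\kappa(r^*+t)},\qquad |U|=e^{\kappa(r^*-t)},\qquad
\varphi_h=\phi-\frac{at}{X(r_h)},
\end{equation}
where $\kappa=\Delta'(r_h)/2X(r_h)$ and $dr^*=X\,dr/\Delta$. The signs
and constants are chosen so that $UV/(r-r_h)$ is smooth and positive.
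Put $\mathcal B=\kappa(V\partial_V-U\partial_U)$ and
$\beta=a[1-X/X(r_h)]$. The first two terms of (\ref{inverse}) become
\begin{equation}
\frac{4\kappa^2X^2UV}{\Delta}\,\partial_U\partial_V
-\frac{2X\beta}{\Delta}\,\mathcal B\,\partial_{\varphi_h}
-\frac{\beta^2}{\Delta}\,\partial_{\varphi_h}^2,\label{kruskal}
\end{equation}
and in the other terms $\partial_t$ becomes
$\mathcal B-[a/X(r_h)]\partial_{\varphi_h}$. All coefficients are
smooth. The metric is nondegenerate, since the Jacobian
$2\kappa^2XUV/\Delta$ does not vanish.

We glue copies of the blocks with these charts in the usual infinite
chain \cite{boyer,carter,walker}. The block diagram is that of the
subextremal Reissner-Nordstr\"om spacetime, with regular centres in
place of the singularities. For $N>1$ the inner bifurcation spheres are
absent.

Consider a geodesic with affine parameter $\lambda\in[0,\lambda_*)$,
where $\lambda_*<\infty$. It can be extended if its final part,
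together with its momentum $p$, stays in a compact subset of the
cotangent bundle. We write $\pi_t,\pi_r,\dots$ for the components of
$p$. The quantities $\mu=-g^{-1}(p,p)$, $\pi_t$ and $\pi_\phi$ are
constant, and $\mu$ may have either sign. Away from the centre, use the
parameter $d\tau=d\lambda/\Gamma$. The motion is then generated by
\begin{equation}
2\mathcal H=\Gamma\left[g^{-1}(p,p)+\mu\right]
=\Delta\pi_r^2-\frac{P^2}{\Delta}+K+\mathcal V,\qquad\mathcal H=0,
\end{equation}
where
\begin{gather}
P=X\pi_t+a\pi_\phi,\qquad K=\pi_\theta^2+\frac{\pi_\phi^2}{\sin^2\theta},
\nonumber\\
\mathcal V=2\chi a\pi_t\pi_\phi+\chi^2a^2\pi_t^2\sin^2\theta+\mu\Gamma.
\end{gather}
These three functions extend smoothly to all the horizon charts.
Hamilton's equations give
\begin{eqnarray}
\Gamma\frac{dK}{d\lambda}&=&-\pi_\theta\,a^2\chi\,(\chi\pi_t^2-\mu W^2)
\sin2\theta,\label{K}\\
\Big(\Gamma\frac{dr}{d\lambda}\Big)^2&=&P^2-\Delta(K+\mathcal V).
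\label{radial}
\end{eqnarray}
In the spherical region, including the centre, $K$ is the conserved
squared angular momentum. Where $\chi\ne0$, we have $W\le1$ and
$\Gamma$ has a positive lower bound. Thus $|dK/d\lambda|\le C\sqrt K$,
and $K$ is bounded on $[0,\lambda_*)$, however many blocks are crossed.

At large $r$, the functions $P$, $\Delta$ and $\mathcal V$ are
$O(r^2)$, while $\Gamma\ge r^2$. By (\ref{radial}), $dr/d\lambda$ is
bounded on every half-line $r\ge\text{const}$. Hence, as
$\lambda\to\lambda_*$, either $r$ has a finite limit or the geodesic
approaches a centre. There are three cases.

\emph{The limit is not a horizon.} The geodesic eventually stays in one
block. At a finite limit, its momentum is bounded by the above
estimates. Near a centre, it is bounded by the conservation of $\mu$
and of the energy associated with the static Killing vector. Then $t$
is bounded too, and the geodesic extends.

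\emph{The limit is a simple zero.} The geodesic eventually stays in one
Kruskal chart, for a finite range of $\tau$. By (\ref{kruskal}),
\begin{equation}
2\mathcal H=\mathcal A(UV)\,\pi_U\pi_V+K
+\mathcal U(UV,\theta,j,\pi_\phi),\qquad j=V\pi_V-U\pi_U.
\end{equation}
Here $\mathcal A\ne0$ and $\mathcal U$ are smooth, and $j$ is
conserved. The constraint $\mathcal H=0$ bounds $\pi_U\pi_V$. Now
$\mathcal H$ depends on $(U,V,\pi_U,\pi_V)$ only through the bounded
quadratic expressions $UV$, $\pi_U\pi_V$ and $j$. Along the geodesic,
Hamilton's equations for these four variables are therefore a linear
system with bounded coefficients. The variables remain bounded, and the
geodesic extends.

\emph{The limit is $r_-$ and $N>1$.} Here $\chi=0$, so $P$ and $K$ are
constant and $\mathcal V=\mathcal V(r)$. In the charts (\ref{ef}),
\begin{equation}
2\mathcal H=\Delta\pi_r^2\pm2P\pi_r+K+\mathcal V,\qquad
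dr/d\tau=\Delta\pi_r\pm P.
\end{equation}
If $P\ne0$, Eq. (\ref{radial}) shows that $dr/d\tau\to\pm P$ for one
choice of sign. In the chart with that sign,
$\pi_r(dr/d\tau\pm P)=-(K+\mathcal V)$, so $\pi_r$ is bounded. If
$P=0$, Eq. (\ref{radial}) gives $|dr/d\tau|\le C|r-r_-|$. The limit can
then be reached at finite $\tau$ only if $r\equiv r_-$. In that case
the geodesic lies in one of the charts (\ref{ef}), and
$d\pi_r/d\tau=-\mathcal V'(r_-)/2$ is constant. In either case the
momentum is bounded, hence so is $v_\pm$, and the geodesic extends.
This proves completeness.

A future directed timelike curve crosses the horizons only upwards in
the block diagram, so a closed one would lie in a single block. In
block II, $r$ is a time function. In block III, $t$ is one. In block I
we have $m(r_+)>0$ and $m'\ge0$, so $0<\Delta<X=r^2+a^2$. Then
$\Gamma g^{tt}=-X^2/\Delta+a^2\sin^2\theta<0$, and $t$ is again a time
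function. There are thus no closed timelike curves, and the theorem is
proved. \hfill$\Box$

\subsection{Kerr-Newman Black hole (KN)}

The choice $8\pi p_t=Q^2/r^4$, $E=1$, $D=2M>0$ gives
$\Delta=r^2-2Mr+a^2+Q^2$ and $q=Q^2$. This is the KN metric, and
(\ref{dec}) holds. Hence \emph{every KN black hole with $Q\ne0$ and
$a^2+Q^2<M^2$ has a smooth, geodesically complete continuation without
closed timelike curves which obeys the DEC everywhere.} The charge may
be arbitrarily small and the spin arbitrarily close to extremal. The KN
metric can be retained down to any radius $r_2$ above its inner
horizon. For $N\ge3$ the new inner horizon has zero surface gravity.

\subsection{Kerr Black hole}

The choice $p_t=0$, $E=1$, $D=2M>0$ gives the Kerr metric, with $q=0$.
Hence \emph{every Kerr black hole with $|a|<M$ has a smooth,
geodesically complete continuation without closed timelike curves which
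obeys the WEC everywhere.} The DEC fails only in the arbitrarily thin
layer $r_1<r<r_2$. There $q$ may be any small positive multiple of a
fixed decreasing step. By (\ref{stress}), the stress tensor in the
layer can thus be made as small as we wish.

Some failure of the DEC is unavoidable if matter is to appear in the
trapped block of a vacuum black hole. Indeed, identify $t$ periodically
in block II, so that the spacelike slices $r=\text{const}$ become
compact. Let $\mathcal E(r)$ be the integral over a slice of the energy
density seen by its normal observers. Under the DEC this density bounds
all frame components of $T$, so $\nabla_\mu T^{\mu\nu}=0$ gives
$|\mathcal E'|\le C\mathcal E$ on compact intervals of $r$. Then
$\mathcal E(r_2)=0$ forces $T=0$ throughout the block. This is
Hawking's conservation theorem (\cite{he}, Sec. 4.3).

\section{Further Observations}

The energy hypotheses of the theorem can be verified from the
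transverse pressure alone. Suppose that $m$ has a finite limit at
infinity, that the largest zero $r_+>0$ of $\Delta$ is simple, and that
$p_t$ is smooth and nonnegative on a neighbourhood of $[r_+,\infty)$.
Then $m'$ decreases to zero, and
\begin{equation}
q=16\pi r^2\int_r^\infty s\,p_t(s)\,ds
=16\pi\int_1^\infty(rz)^4p_t(rz)\,\frac{dz}{z^3}.\label{qint}
\end{equation}
The first form gives $q\ge0$ and $rq'\le2q$. The identity
$r\Delta'-\Delta=r^2-a^2-q$ gives
\begin{equation}
r_+^2>a^2+q(r_+).\label{rplus}
\end{equation}
We may therefore choose $r_1$ close to $r_+$ with $|a|<r_1<r_+$. For
$r\ge r_1$ we then have $(r^2+a^2)q'\le2(r^2+a^2)q/r\le4rq$, which is
(\ref{wec}). If $r^4p_t$ is positive and nondecreasing, the second form
of (\ref{qint}) also gives $q>0$ and $q'\ge0$. We have proved the
following.

\medskip
\noindent\textbf{Corollary.} {\it A seed of finite mass, with a simple
outermost horizon and with $p_t\ge0$ on a neighbourhood of
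$[r_+,\infty)$, is the exterior of a regular black hole as in the
theorem, obeying the WEC everywhere. If $r^4p_t$ is positive and
nondecreasing there, the DEC can be satisfied everywhere.}
\medskip

In the examples we assume that $M>0$ and that the parameters give a
simple outermost horizon. By (\ref{rplus}) and $\Delta(r_+)=0$, we have
$2m'<1\le2m/r$ at $r_+$, and so
\begin{equation}
rm'/m<1\qquad\text{at } r=r_+.\label{slope}
\end{equation}

\subsection{Example}

The power law $8\pi p_t=B_0/r^n$ of \cite{rahaman}, with $B_0>0$, $n>3$
and $E=1$, gives
\begin{equation}
m=M-\frac{B_0}{(n-2)(n-3)\,r^{n-3}}.
\end{equation}
The rotating black hole has a regular interior with the WEC satisfied
everywhere for all $n>3$, and with the DEC satisfied everywhere for
$3<n\le4$.

\subsection{Example}

For the Bardeen black hole \cite{bardeen}, with length parameter $r_b$,
\begin{equation}
m=\frac{Mr^3}{(r^2+r_b^2)^{3/2}},\qquad
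8\pi p_t=\frac{3Mr_b^2(3r^2-2r_b^2)}{(r^2+r_b^2)^{7/2}}.
\end{equation}
Eq. (\ref{slope}) gives $r_+^2>2r_b^2$, so the corollary applies. The
exterior of the rotating Bardeen metric of \cite{bambi} thus admits a
complete interior with no violation of the WEC.

\subsection{Example}

For the Dymnikova black hole \cite{dymn}, with $z=r^3/r_d^3$,
\begin{equation}
m=M(1-e^{-z}),\qquad 8\pi p_t=\frac{3M}{r_d^3}(3z-2)e^{-z}.
\end{equation}
Eq. (\ref{slope}) reads $3z<e^z-1$, which forces $z>1$ at $r_+$. Hence
$p_t>0$ for $r\ge r_+$, and the same conclusion follows.

\subsection{Example}

For the black hole of Ay\'on-Beato and Garc\'{\i}a \cite{abg}, with
$z=Q^2/2Mr$,
\begin{equation}
m=M(1-\tanh z),\qquad
8\pi p_t=\frac{Q^2(1-z\tanh z)}{r^4\cosh^2z}.
\end{equation}
Eq. (\ref{slope}) reads $z(1+\tanh z)<1$, so $z<1$ and $p_t>0$ for
$r\ge r_+$. Its rotating exterior therefore also admits a complete
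interior obeying the WEC.

\section{Final remarks}

We have shown that rotation does not force a regular black hole to
violate the weak or the dominant energy condition. The known
obstruction belongs to the G\"urses-G\"ursey form of the metric, and it
disappears in the family (\ref{metric}).

The result has limits. The energy conditions refer to the total stress
tensor, and we have not derived this tensor from a matter Lagrangian.
The strong energy condition fails in the de Sitter core. The curvature
invariants are bounded in each interior, but we have no bound that is
uniform in the parameters. Zero surface gravity of the inner horizon has
been proposed as a cure for classical mass inflation
\cite{carballo,franzin}, but we have not studied stability, and
semiclassical effects may still be large \cite{semi}. Extremal and
asymptotically (anti) de Sitter exteriors are not covered by the
theorem. Finally, our argument leaves open whether an exactly Kerr
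exterior can be completed under the DEC by matter lying entirely beyond
its Cauchy horizon.

\end{document}
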